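# A short proof of the cycle class formula for the Spin $L$-function of $\mathrm{PGSp}_6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cauchi, Lemma and Rodrigues Jacinto computed the pairing between a Hilbert modular threefold in the Siegel sixfold and a cusp form of Hodge type $(3,3)$ in terms of the residue at $s=1$ of the Spin $L$-function. We give a short proof of their formula, for all their coefficient systems, and of its application to a conjecture of Gross and Savin. Their comparison of two branching laws is replaced by the transversality of two six-dimensional subspaces. As a complement, we show that the archimedean hypothesis of the application can be met whenever the relevant Fourier coefficient is non-zero.

## 1. Introduction

This note gives a simpler proof of the relation, found in [CLR], between special cycles on Siegel sixfolds and poles of Spin $L$-functions.

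### 1.1. Motivation

Let $\pi$ be a cohomological cuspidal representation of $\mathrm{PGSp}_6(\mathbf A)$ which is a lift from a group of type $G_2$. Since $\mathrm{Spin}|_{G_2}=\mathrm{Std}\oplus\mathbf 1$, its Spin $L$-function should have a pole at $s=1$, and its Galois representation should contain an invariant line. By the Tate conjecture, this line should be spanned by an algebraic cycle. Gross and Savin [GS] proposed a Hilbert modular threefold.

Kret and Shin [KS] constructed the Galois representation. Pollack and Shah [PS], extending work of Gan and Gurevich [GG], related the pole to a period. Cauchi, Lemma and Rodrigues Jacinto [CLR] then related the period to the cycle. It is this last step that we simplify.

### 1.2. Main results

Let $F$ be a real quadratic field or $\mathbf Q\times\mathbf Q$, and put
$$\mathbf H=\{g\in \mathrm{Res}_{(\mathbf Q\times F)/\mathbf Q}\mathrm{GL}_2:\det g\in\mathbf G_m\}\subset \mathbf G=\mathrm{GSp}_6 .$$
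Let $U\subset\mathbf G(\mathbf A_f)$ be a neat compact open subgroup and let $U'=U\cap \mathbf H(\mathbf A_f)$. At these levels there is a finite morphism $\iota:\mathrm{Sh}_{\mathbf H}\to\mathrm{Sh}_{\mathbf G}$ between smooth $\mathbf Q$-varieties of dimensions $3$ and $6$.

Let $V$ be the irreducible representation of $\mathbf G$ with trivial central character and highest weight $\lambda=(\lambda_1,\lambda_2,\lambda_3)$, where $\lambda_1=\lambda_2+\lambda_3$. Each invariant vector $v\in V_{\mathbf R}^{\mathbf H}$ defines cycle classes $\mathcal Z^v_B$, $\mathcal Z^v_{\mathcal H}$ and $\mathcal Z^v_{\text{ét}}$ in Betti, absolute Hodge and étale cohomology. The classes $\mathcal Z^{[\lambda,\mu]}$ of [CLR] come from a particular basis $(v^{[\lambda,\mu]})_{\lambda_3\le\mu\le\lambda_2}$ of $V^{\mathbf H}_{\mathbf R}$.

**Theorem 1.1.** *Let $\pi$ be a cuspidal automorphic representation of $\mathrm{PGSp}_6(\mathbf A)$ such that $\pi_\infty$ is the discrete series $\pi_\infty^{3,3}$ of Hodge type $(3,3)$ in the $L$-packet of $V$. Let $\Psi=\Psi_\infty\otimes\Psi_f\in\pi^U$, where $\Psi_\infty$ is a highest weight vector of the minimal $K$-type, and let $\omega_\Psi$ be the associated harmonic form.*

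*For every non-zero $v\in V^{\mathbf H}_{\mathbf R}$ there is a weight lowering operator $A^v$, with $A^v\Psi_\infty\neq0$, such that $\Psi^v=A^v\Psi$ satisfies*
$$\langle\mathcal Z_B^v,[\omega_\Psi]\rangle_B=\langle\mathcal Z_{\mathcal H}^v,[\omega_\Psi]\rangle_{\mathcal H}=C\cdot\mathrm{Res}_{s=1}\big(\mathcal I_S(\Phi,\Psi^v,s)\,L^S(s,\pi,\mathrm{Spin})\big).$$
*Here $\Phi$ is any factorizable Schwartz–Bruhat function on $\mathbf A^2$ with $\widehat\Phi(0)\ne0$, the finite set of places $S$ is sufficiently large, $\mathcal I_S$ is the integral of §5, and*
$$C=\frac{2}{(2\pi i)^3\,\mathrm{vol}(U')\,\widehat\Phi(0)} .$$

For $v=v^{[\lambda,\mu]}$ this is [CLR, Theorem 1.2], together with the non-vanishing statement [CLR, Theorem 4.2] on which it rests.

*Remark.* The factor $h_{U'}$ of [CLR] is absorbed here in the choice of measures. The constant printed in [CLR, Theorem 5.11] contains $\widehat\Phi(0)/2$, but Proposition 5.10 of that paper gives its inverse, as above.

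Now let $\pi$ be any cuspidal representation of $\mathrm{PGSp}_6(\mathbf A)$ which is cohomological for $V$ and Steinberg at some prime. By [KS], the representation $\pi^{3,3}=\pi^{3,3}_\infty\otimes\pi_f$ is also cuspidal automorphic, and $\pi_f$ cuts out an eight-dimensional Galois representation $M_\ell(\pi_f)$. We take $\Psi\in\pi^{3,3}$ as in Theorem 1.1.

**Theorem 1.2** ([CLR, Theorem 1.5]). *Suppose that this $\pi$ is a subquotient of the theta lift of a cuspidal representation of the split or the compact form of $G_2$. If $\mathcal I_S(\Phi,\Psi^v,1)\neq0$ for some $\Phi$, then the projection of $\mathcal Z^v_{\text{ét}}$ defined by $\Psi_f$ generates the trivial subrepresentation of $M_\ell(\pi_f)$.*

Whether the integral is non-zero on the minimal $K$-type is left open in [CLR, Remark 1.3]. The following complement answers this in the setting of Theorem 1.2. It is not needed for the two theorems above.

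**Theorem 1.3.** *Let $\pi$ be as in Theorem 1.2. One has $\mathcal I_S(\Phi,\Psi^v,1)\neq0$ for some $U$, $\Psi_f$, $\Phi$ and $v=v^{[\lambda,\mu]}$ if and only if $\pi^{3,3}$ supports the Fourier coefficient attached to $F$.*

### 1.3. Overview of the proofs

The difficult point in Theorem 1.1 is that $\omega_\Psi$, restricted to $\mathbf H$ and contracted with $v$, is given by a non-zero vector of $\pi_\infty$. In [CLR, §§3.2, 4.2] this takes several steps. Explicit invariants are built in $V^{(1,1,0)}$ and $V^{(2,1,1)}$ and decomposed under $\mathrm U(3)$. They are then propagated by Cartan products and compared with a weight multiplicity given by Kostant's formula. A further lemma on $\bigwedge^6\mathfrak p$ is imported from earlier work.

We use none of these steps. One coordinate of the $K$-translates of the vector is a product of two analytic functions on $K$. Both functions are non-zero because of a single direct sum decomposition, Lemma 4.2, which does not depend on $\lambda$ or $v$.

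The idea of deducing such non-vanishing from the transversality of a subgroup to a $\theta$-stable parabolic is taken from Sun [Su, §1.2 and Appendix A], although no result of his is invoked. The product argument is the standard proof that pure tensors survive in a Cartan product. What we add is the observation that the non-spherical pair $(\mathrm{Sp}_6,\mathrm{SL}_2^3)$ has this transversality.

The remaining, formal steps follow the plan of [CLR]. As there, the integral representation of [PS] is quoted, and so are the results of [KS] for Theorem 1.2. No result of [CLR] is used. We do not revisit their criterion for the cuspidality and non-vanishing of theta lifts, which supplies examples for Theorem 1.2.

Theorem 1.3 follows from one of Schmid's equations [Sc] and an argument with monomials. Test vector statements of the same kind, in a multiplicity one setting, appear in [Mu].

### 1.4. Structure of the manuscript

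Sections 2 and 3 contain the definitions. Section 4 proves the non-vanishing and computes the pairing. Theorems 1.1, 1.2 and 1.3 are deduced in Sections 5, 6 and 7 respectively.

## 2. Preliminaries

### 2.1. Lie algebras

Fix a point of the Shimura datum of $\mathbf H$. Let $T\simeq \mathrm U(1)^3$ and $K\simeq\mathrm U(3)$ be its stabilizers in $\mathrm{SL}_2(\mathbf R)^3$ and $\mathrm{Sp}_6(\mathbf R)$. Write $\mathfrak t,\mathfrak k,\mathfrak h,\mathfrak g$ for the complexified Lie algebras of these four groups, and $\mathcal U(\cdot)$ for enveloping algebras.

Under $K$ we have $\mathbf C^6=W^+\oplus W^-$, where $W^+$ is the standard representation and $W^-$ is its dual. Choose a basis $x_1,x_2,x_3$ of $W^+$ of weights $e_1,e_2,e_3$ for $T$, and let $y_1,y_2,y_3$ be the dual basis. The $i$-th factor of $\mathrm{SL}_2^3$ acts on $\langle x_i,y_i\rangle$. Under the usual identification $\mathfrak g=\mathrm{Sym}^2\mathbf C^6$, the Cartan decompositions $\mathfrak g=\mathfrak k\oplus\mathfrak p$ and $\mathfrak h=\mathfrak t\oplus\mathfrak p_{\mathbf H}$ are given by
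$$\mathfrak p=\mathrm{Sym}^2W^+\oplus\mathrm{Sym}^2W^-,\qquad \mathfrak p_{\mathbf H}=\langle x_1^2,x_2^2,x_3^2,y_1^2,y_2^2,y_3^2\rangle .$$
We fix a real, positively oriented generator $X_0$ of $\bigwedge^6\mathfrak p_{\mathbf H}$.

We regard $V$ as a complex vector space with a $\mathbf Q$-structure. It is identified with its dual by a rational invariant form $(\ ,\ )$.

### 2.2. Discrete series

Call a root positive if its scalar product with $(2,1,-3)$ is positive. The positive compact roots are $e_i-e_j$ with $i<j$. The positive non-compact roots are
$$2e_1,\quad e_1+e_2,\quad 2e_2,\quad -e_1-e_3,\quad -e_2-e_3,\quad -2e_3,$$
and their sum is $(2,2,-4)$. For this ordering, the highest weight of $V$ is $\lambda'=(\lambda_2,\lambda_3,-\lambda_1)$.

The restriction of $\pi^{3,3}_\infty$ to $\mathrm{Sp}_6(\mathbf R)$ is $\pi_1\oplus\bar\pi_1$, where $\pi_1$ is the discrete series with Harish-Chandra parameter $\lambda'+(2,1,-3)$. Elements of negative similitude exchange the two summands. We work with $K$-finite vectors.

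By [Kn, Theorem 9.20], the minimal $K$-type $\tau$ of $\pi_1$ occurs once and has highest weight
$$\kappa=\lambda'+(2,2,-4).$$
Moreover, the highest weight of any $K$-type of $\pi_1$ is $\kappa$ plus a sum of positive roots. The vector $\Psi_\infty$ is a highest weight vector of $\tau$.

### 2.3. Measures

Give $T$ and $\mathbf A^\times/\mathbf Q^\times\mathbf R_+^\times$ volume one, and give $\mathbf R^\times_+$ the measure $dt/t$. On $\mathbf H(\mathbf R)/\mathbf R_+^\times T$ take the invariant volume form with value $1$ on $X_0$. Fix any Haar measure on $\mathbf H(\mathbf A_f)$.

These choices determine a measure on $[\mathbf H]=Z(\mathbf A)\mathbf H(\mathbf Q)\backslash\mathbf H(\mathbf A)$, where $Z$ is the centre of $\mathbf G$. For a cusp form $\varphi$ on $\mathrm{PGSp}_6(\mathbf A)$, put
$$\mathcal P(\varphi)=\int_{[\mathbf H]}\varphi(h)\,dh .$$

## 3. Construction of the cycle classes

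### 3.1. Betti and étale realizations

Let $\mathcal V$ be the local system attached to $V$. A vector $v\in V^{\mathbf H}_{\mathbf R}$ is a flat section of $\iota^*\mathcal V_{\mathbf R}$ of Hodge type $(0,0)$. Its image under the Gysin map is a Hodge class
$$\mathcal Z_B^v\in M:=H^6_B(\mathrm{Sh}_{\mathbf G},\mathcal V_{\mathbf R}(3)).$$
For every closed, compactly supported $\mathcal V$-valued $6$-form $\alpha$, it satisfies
$$\langle \mathcal Z^v_B,[\alpha]\rangle_B=(2\pi i)^{-3}\int_{\mathrm{Sh}_{\mathbf H}(\mathbf C)}(v,\iota^*\alpha).\tag{1}$$

Fix an isomorphism $\mathbf C\simeq\overline{\mathbf Q}_\ell$. The étale Gysin map gives a class $\mathcal Z^v_{\text{ét}}\in H^6_{\text{ét}}(\mathrm{Sh}_{\mathbf G,\overline{\mathbf Q}},\mathcal V_\ell(3))$. It is Galois invariant, because $\iota$ is defined over $\mathbf Q$, and it corresponds to $\mathcal Z_B^v$ under the comparison isomorphism.

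For $v=v^{[\lambda,\mu]}$, the motivic class of [CLR] is by definition the motivic Gysin image of $v$. The two classes above are its realizations.

### 3.2. Absolute Hodge realization

For a real mixed Hodge structure $N$, put $\mathcal E(N)=\mathrm{Ext}^1_{\mathrm{MHS}}(\mathbf R(0),N(1))$. Then $\mathcal E(\mathbf R(0))=\mathbf C/2\pi i\mathbf R=\mathbf R$, and $\mathcal E(M)$ is a subspace of $H^7_{\mathcal H}(\mathrm{Sh}_{\mathbf G},\mathcal V_{\mathbf R}(4))$. We ignore the real Frobenius, since taking it into account only replaces these groups by subspaces.

View $\mathcal Z_B^v$ as a morphism $\mathbf R(0)\to M$. The class $\mathcal Z^v_{\mathcal H}\in\mathcal E(M)$ is the image of $1\in\mathcal E(\mathbf R(0))$. In other words, it is the extension class represented by the vector $\mathcal Z^v_B\in M(1)_{\mathbf C}$, as in [CLR].

A Hodge class $a\in H^6_{B,c}(\mathrm{Sh}_{\mathbf G},\mathcal V_{\mathbf R}(3))$ gives a morphism $\langle\cdot,a\rangle_B:M\to\mathbf R(0)$. On $\mathcal E(M)$, the pairing of [Be, §4.2] with any lift of $a$ to absolute Hodge cohomology is the induced map $\mathcal E(M)\to\mathbf R$. We denote it by $\langle\cdot,a\rangle_{\mathcal H}$ and extend it $\mathbf C$-linearly in $a$.

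**Lemma 3.1.** *If $a$ is a complex linear combination of Hodge classes, then $\langle\mathcal Z^v_{\mathcal H},a\rangle_{\mathcal H}=\langle\mathcal Z^v_B,a\rangle_B$.*

*Proof.* We may assume that $a$ is a Hodge class. The composite $\mathbf R(0)\to M\to\mathbf R(0)$ is then multiplication by $\langle\mathcal Z^v_B,a\rangle_B$. Apply the $\mathbf R$-linear functor $\mathcal E$. ∎

## 4. The differential form and its pairing with the cycle

### 4.1. The test vector

Let $X^+$ and $X^-$ in $\bigwedge^6\mathfrak p$ be the wedge products of the positive and of the negative non-compact root vectors. Let $v^+$ and $v^-$ be highest and lowest weight vectors of $V$. We normalize so that $(v^+,v^-)=1$ and $X^+\wedge X^-=1$ in the trivial $K$-module $\bigwedge^{12}\mathfrak p\simeq\mathbf C$.

The weight $\kappa$ is the greatest weight of $\bigwedge^6\mathfrak p\otimes V$, and its weight space is the line through $X^+\otimes v^+$. Hence there is a unique $K$-equivariant map
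$$\omega:\textstyle\bigwedge^6\mathfrak p\otimes V\to\tau\quad\text{with}\quad\omega(X^+\otimes v^+)=\Psi_\infty .$$
By [BW, Theorem II.5.3], it is a cocycle and spans $H^6(\mathfrak g,K;\pi_1\otimes V)$. Tensoring with $\Psi_f$ gives the closed $\mathcal V$-valued form $\omega_\Psi$ on $\mathrm{Sh}_{\mathbf G}(\mathbf C)$.

### 4.2. Restriction to $\mathbf H$

**Theorem 4.1.** *For every non-zero $v\in V^{\mathbf H}$, we have $\omega(X_0\otimes v)\ne0$.*

The proof needs one lemma. Let
$$\mathfrak u=x_3W^+\oplus\mathrm{Sym}^2(x_3^\perp),\qquad x_3^\perp=\langle y_1,y_2\rangle\subset W^- .$$
This is the span of the negative non-compact root vectors. Thus $X^-$ generates $\bigwedge^6\mathfrak u$, and $\mathfrak u$ kills $v^-$.

**Lemma 4.2.** *There is $k_0\in K$ such that $\mathfrak p=\mathfrak p_{\mathbf H}\oplus k_0\mathfrak u$.*

*Proof.* Choose $k_0$ carrying the line of $x_3$ to the line of $x=x_1+x_2+x_3$. Then $k_0\mathfrak u=xW^+\oplus\mathrm{Sym}^2(x^\perp)$. Both $\mathfrak p_{\mathbf H}$ and $k_0\mathfrak u$ have dimension $6$, so it suffices to show that they meet trivially. This can be checked separately in $\mathrm{Sym}^2W^+$ and $\mathrm{Sym}^2W^-$.

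If $x\sum c_ix_i$ lies in $\mathfrak p_{\mathbf H}$, then $c_1+c_2=c_1+c_3=c_2+c_3=0$, so all $c_i$ vanish. If $\sum c_iy_i^2$ lies in $\mathrm{Sym}^2(x^\perp)$, then it is killed by $\sum\partial/\partial y_i$, so again all $c_i$ vanish. ∎

*Proof of Theorem 4.1.* The component of weight $\kappa$ of a pure tensor $X\otimes w$ is $(X\wedge X^-)(w,v^-)\,X^+\otimes v^+$. Hence, for $k\in K$, the component of weight $\kappa$ of $k^{-1}\omega(X_0\otimes v)$ is $f_1(k)f_2(k)\Psi_\infty$, where
$$f_1(k)=X_0\wedge kX^-,\qquad f_2(k)=(v,kv^-).$$
These are real analytic functions on the connected group $K$. It is therefore enough to show that neither is identically zero.

Lemma 4.2 says that $f_1(k_0)\ne0$. It also gives $\mathfrak g=\mathfrak p_{\mathbf H}\oplus\mathfrak k\oplus k_0\mathfrak u$. Since $k_0\mathfrak u$ kills $k_0v^-$, the Poincaré–Birkhoff–Witt theorem yields
$$V=\mathcal U(\mathfrak g)\,k_0v^-=\mathfrak p_{\mathbf H}V+\mathcal U(\mathfrak k)\,k_0v^- .$$
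The invariant vector $v$ is orthogonal to $\mathfrak p_{\mathbf H}V$. Being non-zero, it is not orthogonal to $\mathcal U(\mathfrak k)k_0v^-$, which is the span of $Kv^-$. So $f_2\not\equiv0$. ∎

Exchanging $W^+$ and $W^-$ gives the same result for $\bar\pi_1$.

The representation $\tau$ is generated from $\Psi_\infty$ by the negative compact root vectors. So there is a polynomial $A^v\in\mathcal U(\mathfrak k)$ in these vectors such that
$$A^v\Psi_\infty=\omega(X_0\otimes v)\neq0 .$$
This is the operator of Theorem 1.1. For $v=v^{[\lambda,\mu]}$, the same equation defines the operator $A^{[\lambda,\mu]}$ of [CLR].

### 4.3. The pairing

The complex of forms which are rapidly decreasing together with their differential computes cohomology with compact support [Bo, Theorem 5.2]. Since $\omega_\Psi$ is cuspidal, there is a form $\eta$ in this complex such that $\omega_\Psi+d\eta$ has compact support. The class $[\omega_\Psi]$ is the class of this form.

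This identification respects the Hodge filtration (see [Ha, §2]). The vector $X^+$ has type $(3,3)$, and $v^+$ has type $(0,0)$ because $\lambda_2+\lambda_3-\lambda_1=0$. So $[\omega_\Psi]$ lies in $\mathrm{Fil}^3\cap\overline{\mathrm{Fil}^3}$. It is thus a complex combination of Hodge classes, and both pairings of §3 are defined on it.

**Proposition 4.3.** *We have*
$$\langle\mathcal Z_B^v,[\omega_\Psi]\rangle_B=\langle\mathcal Z_{\mathcal H}^v,[\omega_\Psi]\rangle_{\mathcal H}=\frac{\mathcal P(\Psi^v)}{(2\pi i)^3\,\mathrm{vol}(U')}.$$

*Proof.* The first equality is Lemma 3.1.

The form $(v,\iota^*\eta)$ and its differential are bounded on the manifold $\mathrm{Sh}_{\mathbf H}(\mathbf C)$, which is complete and has finite volume. On a complete manifold, Stokes' theorem holds for an integrable form with integrable differential [Ga]. So $d\eta$ contributes nothing to (1), and (1) holds with $\alpha=\omega_\Psi$.

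By the definition of $A^v$, the form $(v,\iota^*\omega_\Psi)$ is the function $\Psi^v$ times the volume form of §2.3. As $U'$ is neat, $\mathrm{Sh}_{\mathbf H}(\mathbf C)$ is the quotient of $\mathbf R_+^\times\mathbf H(\mathbf Q)\backslash\mathbf H(\mathbf A)$ by a free action of $TU'$. Therefore
$$\int_{\mathrm{Sh}_{\mathbf H}(\mathbf C)}(v,\iota^*\omega_\Psi)=\frac1{\mathrm{vol}(U')}\int_{\mathbf R_+^\times\mathbf H(\mathbf Q)\backslash\mathbf H(\mathbf A)}\Psi^v(h)\,dh=\frac{\mathcal P(\Psi^v)}{\mathrm{vol}(U')}.$$
The last step uses that $Z(\mathbf A)$ fixes $\Psi^v$. ∎

## 5. The residue of the Spin $L$-function

For $g\in\mathrm{GL}_2(\mathbf A)$, put
$$f_\Phi(g,s)=|\det g|^s\int_{\mathbf A^\times}\Phi((0,t)g)|t|^{2s}d^\times t,\qquad E_\Phi(g,s)=\sum_{\gamma\in B_2(\mathbf Q)\backslash\mathrm{GL}_2(\mathbf Q)}f_\Phi(\gamma g,s),$$
where $B_2$ is the upper triangular Borel subgroup. Near $s=1$, the function $(s-1)E_\Phi(g,s)$ is holomorphic in $s$ and uniformly of moderate growth in $g$. Its value at $s=1$ is the constant $\widehat\Phi(0)/2$ [JS2, §4].

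For $\varphi\in\pi$, let $\varphi_F$ be the Fourier coefficient of type $(4\,2)$ attached to $F$ in [PS, §§1.1, 2.1]. We say that $\pi$ *supports* this coefficient if $\varphi_F\ne0$ for some $\varphi$. Write $h_1$ for the $\mathrm{GL}_2$-component of $h\in\mathbf H$, and $N_{\mathbf H}$ for the upper triangular unipotent subgroup of $\mathbf H$. Define
$$\mathcal I_S(\Phi,\varphi,s)=\int_{N_{\mathbf H}(\mathbf Q_S)Z(\mathbf Q_S)\backslash\mathbf H(\mathbf Q_S)}f_{\Phi_S}(h_1,s)\,\varphi_F(h)\,dh .$$

**Theorem 5.1** (Pollack–Shah [PS, Theorem 1.1 and §2.3]). *Let $\pi$ be a cuspidal representation of $\mathrm{PGSp}_6(\mathbf A)$, let $\varphi\in\pi$, and let $\Phi$ be factorizable. For $S$ sufficiently large,*
$$\int_{[\mathbf H]}E_\Phi(h_1,s)\varphi(h)\,dh=\mathcal I_S(\Phi,\varphi,s)\,L^S(s,\pi,\mathrm{Spin}).$$
*This holds for $\mathrm{Re}(s)\gg0$, and then everywhere by meromorphic continuation.*

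*Proof of Theorem 1.1.* Cusp forms decrease rapidly on $[\mathbf H]$, so we may take the residue under the integral sign. This gives
$$\tfrac12\widehat\Phi(0)\,\mathcal P(\varphi)=\mathrm{Res}_{s=1}\big(\mathcal I_S(\Phi,\varphi,s)L^S(s,\pi,\mathrm{Spin})\big).\tag{2}$$
Take $\varphi=\Psi^v$ and apply Proposition 4.3. The non-vanishing of $A^v\Psi_\infty$ is Theorem 4.1. ∎

## 6. The question of Gross and Savin

### 6.1. Galois representations

Let $\pi$ be cohomological for $V$ and Steinberg at some prime. Put
$$M_\ell(\pi_f)=\mathrm{Hom}_{\mathbf G(\mathbf A_f)}\Big(\pi_f,\ \varinjlim_U H^6_{\text{ét},c}(\mathrm{Sh}_{\mathbf G,\overline{\mathbf Q}},\mathcal V_\ell(3))\Big)^\vee .$$
By Poincaré duality, this is the multiplicity space of $\pi_f^\vee$ in $H^6_{\text{ét}}$. The projection of $\mathcal Z^v_{\text{ét}}$ defined by $\Psi_f$ is the Galois invariant element
$$z\in M_\ell(\pi_f),\qquad z(\phi)=\langle\mathcal Z^v_{\text{ét}},\phi(\Psi_f)\rangle .$$

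Kret and Shin attach to $\pi$ a Galois representation $\rho_\pi$ with values in $\mathrm{Spin}_7(\overline{\mathbf Q}_\ell)$, which matches almost all Satake parameters. We use the following results of theirs.

- **(a)** The representation $\pi^{3,3}$ is cuspidal automorphic, and $M_\ell(\pi_f)$ has semisimplification $\mathrm{Spin}\circ\rho_\pi$ [KS, §§8–9 and Corollary 12.4].
- **(b)** The Zariski closure of the image of $\rho_\pi$ in $\mathrm{SO}_7$ is $\mathrm{SO}_7$, $G_2$ or a principal $\mathrm{PGL}_2$ [KS, Theorem A(v)]. In particular, $\mathrm{Std}\circ\rho_\pi$ is irreducible.
- **(c)** There is a self-dual cuspidal representation $\pi^\sharp$ of $\mathrm{GL}_7(\mathbf A)$ with $L^S(s,\pi,\mathrm{Std})=L^S(s,\pi^\sharp)$ [KS, §2].

### 6.2. Proof of Theorem 1.2

The unramified theta correspondence is functorial for $G_2(\mathbf C)\subset\mathrm{Spin}_7(\mathbf C)$ ([SW]; see also [GG, Proposition 5.1]). So almost all Satake parameters of $\pi$ lie in $G_2(\mathbf C)$. By (c) and the Chebotarev density theorem,
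$$L^S(s,\pi,\mathrm{Spin})=\zeta^S(s)L^S(s,\pi^\sharp),\qquad \mathrm{Spin}\circ\rho_\pi=(\mathrm{Std}\circ\rho_\pi)\oplus\mathbf 1 .$$
The function $L^S(s,\pi^\sharp)$ is holomorphic and non-zero at $s=1$ [JS1, JS2]. Hence $L^S(s,\pi,\mathrm{Spin})$ has a simple pole there, for every large $S$.

If $\mathcal I_S(\Phi,\Psi^v,1)\ne0$, then (2), applied to $\pi^{3,3}$, gives $\mathcal P(\Psi^v)\neq0$. By Proposition 4.3 and the comparison isomorphism, $z$ does not vanish on the homomorphism $\phi:\Psi'_f\mapsto[\omega_{\Psi_\infty\otimes\Psi_f'}]$. So $z\ne0$. By (a) and (b), the trivial representation occurs exactly once in the semisimplification of $M_\ell(\pi_f)$. Thus $z$ spans the unique trivial subrepresentation. ∎

## 7. Test vectors in the minimal $K$-type

### 7.1. The local statement

**Theorem 7.1.** *Let $\Lambda$ be a non-zero linear form on $\pi_1$ which vanishes on $\mathfrak h\pi_1$. Then $\Lambda(\omega(X_0\otimes v))\ne0$ for some $v\in V^{\mathbf H}$.*

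Put $m=\lambda_2-\lambda_3$, $r=\lambda_3+2$ and $d=m+3r$, so that $\kappa=(m+r,r,r-d)$. Let
$$R_{i,j}=\mathrm{Sym}^iW^+\otimes\mathrm{Sym}^jW^-\otimes{\det}^r,$$
viewed as a space of polynomials of bidegree $(i,j)$ in $x$ and $y$. Pieri's rule gives $R_{m,d}\simeq\tau\oplus R_{m-1,d-1}$. Let $q:R_{m,d}\to\tau$ be the projection.

**Lemma 7.2.** *The map $v\mapsto\omega(X_0\otimes v)$ is an isomorphism from $V^{\mathbf H}$ onto $\tau^T$.*

*Proof.* It is injective by Theorem 4.1. The monomials of weight zero in $R_{m,d}$ and $R_{m-1,d-1}$ are those of the form $x^\gamma y^\gamma(y_1y_2y_3)^r$. Hence $\dim\tau^T=\binom{m+2}2-\binom{m+1}2=m+1$. By the branching law [CR, Lemma 2.10], we also have $\dim V^{\mathbf H}=m+1$. ∎

**Lemma 7.3.** *For $w\in W^+$ and $P\in R_{m,d-1}$, we have $\sum_j(wx_j)\cdot q(y_jP)=0$ in $\pi_1$, where $wx_j$ is viewed in $\mathfrak p$.*

*Proof.* The left side defines a $K$-equivariant map $W^+\otimes R_{m,d-1}\to\pi_1$. Every weight of the source has third coordinate at least $r-d+1$. No positive root has positive third coordinate. So, by §2.2, the highest weight of every $K$-type of $\pi_1$ has third coordinate at most $r-d$. The map is therefore zero. ∎

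*Proof of Theorem 7.1.* The form $\Lambda$ kills all vectors of non-zero weight, because $\mathfrak t\subset\mathfrak h$. By Lemma 7.2, it is enough to show that $\Lambda(\tau)=0$ implies $\Lambda=0$.

The spaces $\mathcal F_n=\mathcal U_{\le n}(\mathfrak g)\tau$ exhaust $\pi_1$. Suppose that $\Lambda$ kills $\mathcal F_{n-1}$ for some $n\geq1$. Then
$$\Lambda_n(Y_1\cdots Y_n\otimes P)=\Lambda\big(Y_1\cdots Y_n\,q(P)\big)$$
is a well-defined linear form on $\mathrm{Sym}^n\mathfrak p\otimes R_{m,d}$. We show that $\Lambda_n=0$, which implies that $\Lambda$ kills $\mathcal F_n$.

For $\{i,j,l\}=\{1,2,3\}$, denote the elements $x_ix_j$ and $y_iy_j$ of $\mathfrak p$ by new letters $a_l$ and $b_l$. Since $\Lambda_n$ kills the multiples of $\mathfrak p_{\mathbf H}$, it is a form on polynomials in the twelve variables $a,b,x,y$. By Lemma 7.3 with $w=x_l$, it kills the multiples of
$$a_iy_j+a_jy_i\qquad(i\ne j).$$
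Modulo these relations, exchanging the indices of a factor $a$ and a factor $y$ changes a monomial at most by a sign. Moreover,
$$a_1y_2y_3\equiv-a_2y_1y_3\equiv a_3y_1y_2\equiv-a_1y_2y_3,$$
so $a_1y_2y_3\equiv0$.

It remains to consider a monomial $a^\alpha b^\beta x^\gamma y^\delta$ of weight zero, with $|\alpha|+|\beta|=n$, $|\gamma|=m$ and $|\delta|=d$. The weight condition reads
$$|\alpha|-\alpha_i-|\beta|+\beta_i+\gamma_i-\delta_i+r=0\qquad(i=1,2,3).$$
Summing over $i$ gives $|\alpha|=|\beta|$. Hence $|\alpha|\ge1$, and $\alpha_i+\delta_i=\beta_i+\gamma_i+r>0$ for each $i$.

Thus $a^\alpha y^\delta$ has at least one factor $a$, has at least two factors $y$, and involves all three indices. The exchanges above generate all permutations of the indices among its factors. So it is congruent to a multiple of $a_1y_2y_3$, and $\Lambda_n$ kills the monomial. ∎

### 7.2. Proof of Theorem 1.3

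The condition is necessary, because the Fourier coefficient is a factor of the integrand of $\mathcal I_S$.

Conversely, suppose that $\pi^{3,3}$ supports the coefficient. By §6.2, its Spin $L$-function has a simple pole at $s=1$. Under these two conditions, $\mathcal P$ is not identically zero on $\pi^{3,3}$. This is shown in [PS, §1.3], using [GG, Proposition 12.1], with no control on the vector at infinity.

By continuity, $\mathcal P$ is non-zero on some $K$-finite vector. It is invariant under $\mathbf H(\mathbf R)$, which contains an element of similitude $-1$ normalizing $K$. So there is $\Psi_f\in\pi_f$ such that $\Lambda=\mathcal P(\,\cdot\otimes\Psi_f)$ is non-zero on $\pi_1$. Choose a neat $U$ fixing $\Psi_f$.

By Theorem 7.1 and linearity, $\mathcal P(\Psi^v)\ne0$ for some member $v=v^{[\lambda,\mu]}$ of the basis of $V^{\mathbf H}$. Take $\Phi$ with $\widehat\Phi(0)\neq0$. By Theorem 5.1 and (2), the product $\mathcal I_S(\Phi,\Psi^v,s)L^S(s,\pi,\mathrm{Spin})$ has a pole of order exactly one at $s=1$. So does its second factor. Hence $\mathcal I_S(\Phi,\Psi^v,s)$ is holomorphic and non-zero at $s=1$. ∎
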